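\documentclass{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Invariant metrics of Anosov domains]
{Bergman and Carath\'eodory metrics of \\ the spaces of Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


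\begin{abstract}
The Anosov representations of a hyperbolic group in a complex semisimple
Lie group form an open, typically unbounded, subset of the character
variety. For one-ended groups we prove that every component of the Borel
Anosov locus, in particular the quasi-Hitchin space, is Carath\'eodory
complete, and that the Bergman metric of its regular part is positive and
dominates the Carath\'eodory distance. For an arbitrary parabolic subgroup
the components are hyperconvex. Completeness and hyperconvexity both fail
for free groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a non-elementary word hyperbolic group. Write
$\Gamma_\infty$ for its set of elements of infinite order, and
$|\gamma|>0$ for the stable word length of $\gamma\in\Gamma_\infty$. Let
$G$ be a connected complex semisimple Lie group, with set of simple roots
$\Delta$ and Jordan projection $\lambda$. The character variety
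$X=\Hom(\Gamma,G)/\!/G$ is an affine variety, which we take with its reduced
structure and its Euclidean topology. We use the Anosov condition of
Labourie \cite{La1} and Guichard--Wienhard \cite{GW} in the equivalent form
found by Kassel and Potrie \cite{KP}.

\begin{definition}\label{def}
Let $\Theta\subset\Delta$ contain at least one root of each simple factor
of $G$. A point $p=[\rho]\in X$ is {\it $\Theta$-Anosov} if
$$
g_\Theta(p):=\inf\Big\{\frac{\alpha(\lambda(\rho(\gamma)))}{|\gamma|}
\colon \alpha\in\Theta,\ \gamma\in\Gamma_\infty\Big\}>0 .
$$
These points form an open subset of $X$. A {\it $\Theta$-Anosov domain} is
a connected component $\Omega$ of this set. If $\Theta=\Delta$, we call
$\Omega$ a {\it Borel Anosov domain}.
\end{definition}

Our main result is

\begin{theorem}\label{main}
Let $\Gamma$ be one-ended, and let $\Omega$ be a Borel Anosov domain.
\begin{itemize}
\item[(1)] The Carath\'eodory pseudodistance $c_\Omega$ is a distance, and
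its closed balls are compact. In particular, it is complete.
\item[(2)] On each connected component of $\Omega_\reg$ the Bergman metric
is positive, and its distance is at least $c_\Omega$. In particular, the
Bergman metric is complete if $\Omega$ is smooth.
\end{itemize}
\end{theorem}

Here $\Omega_\reg$ is the regular part of the complex space $\Omega$, and
{\it positive} means positive definite. Recall that $\Gamma$ is one-ended
exactly when its boundary $\partial\Gamma$ is connected. Since the
Kobayashi distance dominates $c_\Omega$, it is complete as well.
\smallskip

The classical example arises from a closed surface group and
$G=\PSL_2(\CC)$. Then $\Omega$ is the quasi-Fuchsian space, which is a
product of two Teichm\"uller spaces by Bers \cite{Be}. Earle \cite{Ea}
proved that Teichm\"uller space is Carath\'eodory complete, Hahn \cite{Ha1}
deduced that it is Bergman complete, and Krushkal \cite{Kr} showed that it
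is hyperconvex. These results rest on quasiconformal mappings and the Bers
embedding. For $G=\PSL_d(\CC)$ the natural counterpart is the
{\it quasi-Hitchin space}, the Borel Anosov domain containing the Hitchin
component \cite{Hi,La1}. Extending the complex analytic theory of
quasi-Fuchsian space to such domains belongs to the program proposed by
Wienhard \cite[Section 13]{Wi}. No simultaneous uniformization is available
for them, and we are not aware of any earlier Carath\'eodory or Bergman
completeness theorem for full Anosov domains in higher rank.
Theorem \ref{main} provides one for every $G$.

Krushkal's theorem extends even further, to all parabolic subgroups. We
call a complex space {\it hyperconvex} if it carries a continuous strictly
plurisubharmonic function $v<0$ such that $\{v\le-\varepsilon\}$ is compact
for every $\varepsilon>0$.

\begin{theorem}\label{main2}
If $\Gamma$ is one-ended, then every $\Theta$-Anosov domain $\Omega$ is
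hyperconvex. The Bergman metric of $\Omega_\reg$ is positive, and it is
complete if $\Omega$ is smooth.
\end{theorem}

The hypothesis on $\Gamma$ cannot be dropped from either theorem
(Remark \ref{free}). The proofs also give information on real deformation
spaces.

\begin{corollary}\label{real}
Let $\Gamma$ be one-ended and $\Omega$ a $\Theta$-Anosov domain. Let
$Z\subset\Omega_\reg$ be a connected real-analytic submanifold that is
closed in $X$. Then the Bergman metric restricts to a complete
real-analytic Riemannian metric on $Z$.
\end{corollary}

This applies to the Hitchin component for $\PSL_d(\RR)$. It thereby
acquires a canonical complete metric, invariant under the mapping class
group, which is induced by an invariant K\"ahler metric on a complex
neighborhood.
\smallskip

The closest earlier result that we know is the following.

\begin{theorem}[Farre--Pozzetti--Viaggi \cite{FPV}]
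The space of fully hyperconvex representations of a closed surface group
in $\PSL_d(\CC)$ is complete Kobayashi hyperbolic.
\end{theorem}

In this statement ``hyperconvex'' refers to an extra transversality
condition on the limit curve, unrelated to Theorem \ref{main2}. It selects
an open subset of the Borel Anosov locus, and it is what permits the
quasiconformal methods of \cite{FPV}. We treat the whole locus, and we use
neither this condition nor a surface. Eigenvalue gaps in holomorphic
families have also been studied by Martin-Baillon \cite{MB}, who showed
that the Anosov property propagates in proximally stable families.

Our bounded holomorphic functions are products of real powers of
eigenvalues. The difficulty is that such products are multivalued, and the
topology of $\Omega$ is unknown. The main new step, Proposition
\ref{winding}, controls their monodromy by means of the connectedness of
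$\partial\Gamma$. Diophantine approximation then removes the monodromy, as
in Pflug's work on Reinhardt domains \cite{Pf}. In Section \ref{basic} we
multiply polynomials by a decaying zero-free function and then apply the
Hahn--Lu inequality. Ahn, Gaussier and Kim \cite{AGK} used this technique
for unbounded domains in $\CC^2$.

\section{Basic observations for Anosov domains}\label{basic}

Throughout this section $\Omega$ is a $\Theta$-Anosov domain, and $\Gamma$
need not be one-ended. We fix a closed algebraic embedding
$x=(x_1,\dots,x_N)\colon X\to\CC^N$.

\subsection{Eigenvalues and boundary maps}\label{prelim}
The projection $\pi\colon\Hom(\Gamma,G)\to X$ is a topological quotient map
\cite{Ne}. Its fibers are connected, because $G$ is connected and all orbit
closures in a fiber contain the same closed orbit.

For $A\in\SL(V)$, let $a_1(A)\ge a_2(A)\ge\cdots$ be the moduli of the
eigenvalues. A representation $\rho\colon\Gamma\to\SL(V)$ is
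{\it projective Anosov} if
$$
\inf_{\gamma\in\Gamma_\infty}\frac1{|\gamma|}
\log\frac{a_1(\rho(\gamma))}{a_2(\rho(\gamma))}>0 .
$$
In that case $\rho(\gamma)$ has a simple eigenvalue $z(\gamma)$ of largest
modulus, and $|z(\gamma)|>1$. We need the following facts; see \cite{KP},
\cite[Theorem 5.13]{GW} and \cite{GGKW}. Projective Anosov representations
form an open subset of $\Hom(\Gamma,\SL(V))$. They have equivariant
boundary maps $\xi_\rho\colon\partial\Gamma\to\PP(V)$ and
$\xi^*_\rho\colon\partial\Gamma\to\PP(V^*)$ with three properties.
\begin{itemize}
\item[(B1)] The lines $\xi_\rho(y)$ and $\xi_\rho^*(y)$ depend continuously
on the pair $(\rho,y)$.
\item[(B2)] If $y\ne y'$, then $\varphi(v)\neq0$ for all nonzero
$v\in\xi_\rho(y)$ and $\varphi\in\xi_\rho^*(y')$.
\item[(B3)] If $\gamma\in\Gamma_\infty$ has attracting and repelling fixed
points $\gamma^+$ and $\gamma^-$, then $\rho(\gamma)v=z(\gamma)v$ for
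$v\in\xi_\rho(\gamma^+)$, and $\varphi\circ\rho(\gamma)=z(\gamma)\varphi$
for $\varphi\in\xi_\rho^*(\gamma^-)$.
\end{itemize}

Let $\omega_\alpha$ $(\alpha\in\Delta)$ be the fundamental weights, and fix
an integer $k\ge1$ such that every $k\omega_\alpha$ is a weight of $G$. For
nonempty $I\subset\Delta$, let $\tau_I$ be the irreducible representation
of $G$ with highest weight $\chi_I=k\sum_{\alpha\in I}\omega_\alpha$. Each
$\chi_I-\alpha$ with $\alpha\in I$ is a weight of $\tau_I$, and every weight
other than $\chi_I$ lies below one of these. Therefore
\begin{equation}\label{gap}
\log a_1(\tau_I(h))=\chi_I(\lambda(h)),\qquad
\log\frac{a_1(\tau_I(h))}{a_2(\tau_I(h))}
=\min_{\alpha\in I}\alpha(\lambda(h))
\end{equation}
for $h\in G$.

The coefficients of the characteristic polynomial of $\tau_I\rho(\gamma)$
are regular functions on $X$. Hence $\alpha(\lambda(\rho(\gamma)))$ is a
well-defined continuous function of $[\rho]\in X$. By \eqref{gap}, $[\rho]$
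is $\Theta$-Anosov exactly when $\tau_\Theta\rho$ is projective Anosov. As
$\pi$ is a quotient map, this confirms the openness asserted in Definition
\ref{def}. Since $X$ is locally connected, no boundary point of $\Omega$ is
$\Theta$-Anosov. That is,
\begin{equation}\label{bdry}
g_\Theta=0\quad\text{on }\partial\Omega ,
\end{equation}
where the boundary is taken in $X$.

For nonempty $I\subset\Theta$ and $\gamma\in\Gamma_\infty$, let
$z_I(\gamma)$ be the eigenvalue of largest modulus of $\tau_I\rho(\gamma)$.
Being a simple root of the characteristic polynomial, it is a holomorphic
function on $\Omega$. It satisfies $|z_I(\gamma)|>1$.

\begin{proposition}\label{decay}
There are a finite nonempty set $F\subset\Gamma_\infty$, an integer
$\kappa\ge1$ and a constant $C$ such that the zero-free holomorphic function
$Q=\prod_{\gamma\in F}z_\Theta(\gamma)^{-\kappa}$ satisfies
\begin{equation}\label{Q}
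|Q|\le \frac{C}{1+\|x\|}\quad\text{on }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ have $r$ generators, so that $\CC[X]$ is a quotient of
$\CC[G^r]^G$. The representation $\tau_\Theta\colon G\to\SL(V)$ has finite
kernel, since $\Theta$ meets every simple factor. With $H=\tau_\Theta(G)$,
the ring $\CC[G^r]$ is thus integral over $\CC[H^r]$. Applying the Reynolds
operator to an integral equation shows that $\CC[G^r]^G$ is integral over
$\CC[H^r]^H$. By Vinberg \cite{Vi}, the morphism
$H^r/\!/H\to\SL(V)^r/\!/\SL(V)$ is finite. By Procesi \cite{Pr}, the
coordinate ring of its target is generated by finitely many traces of words.

Each $x_j$ therefore satisfies a monic equation whose coefficients are
polynomials in the functions $t_\gamma=\tr\tau_\Theta\rho(\gamma)$, where
$\gamma$ runs over a finite set $F'\subset\Gamma$. We may assume that
$F=F'\cap\Gamma_\infty$ is nonempty. It follows that
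$1+\|x\|\le C'(1+\sum_{\gamma\in F'}|t_\gamma|)^\kappa$ for some $C'$ and
$\kappa$. Now $|t_\gamma|\le\dim V$ if $\gamma$ has finite order, while
$|t_\gamma|\le|z_\Theta(\gamma)|\dim V$ on $\Omega$ if $\gamma\in F$. Since
all $|z_\Theta(\gamma)|>1$, we obtain \eqref{Q}.
\end{proof}

\subsection{The Bergman kernel}
Let $Y$ be a connected component of $\Omega_\reg$, of dimension $n\geq1$.
Consider the Hilbert space of square-integrable holomorphic $n$-forms on
$Y$, and identify a form with its coefficient in local coordinates. The
Bergman kernel on the diagonal is $K(p)=\sup\{|s(p)|^2\colon\|s\|\le1\}$.
Where $K>0$, the Bergman metric $\beta$ is the complex Hessian of $\log K$.
It is real-analytic and invariant under biholomorphisms, and it satisfies
\begin{equation}\label{extremal}
K(p)\,\beta_p(v,v)=\sup\{|ds_p(v)|^2\colon s(p)=0,\ \|s\|\le1\}.
\end{equation}

\begin{proposition}\label{kernel}
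The Bergman kernel of $Y$ vanishes nowhere on the diagonal.
\end{proposition}

\begin{proof}
Given $p\in Y$, choose $n$ of the functions $x_j$ that form local
coordinates $w=(w_1,\dots,w_n)$ at $p$. The holomorphic form
$s=Q^{n+1}\,dw_1\wedge\dots\wedge dw_n$ does not vanish at $p$. The manifold
$Y$ lies in a single $n$-dimensional irreducible component of $X$, on which
the polynomial map $w$ has some finite degree $D$. By \eqref{Q} and the
change of variables formula,
$$
\|s\|^2\le C''D\int_{\CC^n}\frac{dV(w)}{(1+\|w\|)^{2n+2}}<\infty . \qedhere
$$
\end{proof}

\subsection{The Carath\'eodory distance}
Let $\DD$ be the unit disc, and let $d_\DD$ be the distance of the metric
$|d\zeta|/(1-|\zeta|^2)$. The Carath\'eodory pseudodistance is the
continuous function
$$
c_\Omega(p,q)=\sup\{d_\DD(f(p),f(q))\colon f\colon\Omega\to\DD
\text{ holomorphic}\}.
$$

\begin{proposition}\label{embed}
The map $J=(Q,Qx_1,\dots,Qx_N)$ is a bounded holomorphic embedding of
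$\Omega$ onto a locally closed analytic subset of $\CC^{N+1}$. In
particular, $c_\Omega$ is a distance.
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{Q}. The inverse map is given by
$x_j=J_j/J_0$, where $J_0=Q$ has no zeros.
\end{proof}

\subsection{The Hahn--Lu inequality}
We need the comparison theorem of Lu \cite{Lu} and Hahn \cite{Ha2} in the
form used in \cite{AGK}, where positivity of $\beta$ is a conclusion and not
a hypothesis. We include the short argument.

\begin{proposition}\label{HL}
The Bergman metric of $Y$ is positive, and its distance is at least
$c_\Omega$.
\end{proposition}

\begin{proof}
Let $p\in Y$. By Proposition \ref{kernel} there is a form $s_0$ of norm one
with $|s_0(p)|^2=K(p)>0$. If $f\colon\Omega\to\DD$ is holomorphic and
$f(p)=0$, then $fs_0$ is admissible in \eqref{extremal}. Hence
$\beta_p(v,v)\ge|df_p(v)|^2$. Composing with automorphisms of $\DD$, we get
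$$
\beta_p(v,v)^{1/2}\ge\frac{|df_p(v)|}{1-|f(p)|^2}
$$
for every holomorphic $f\colon\Omega\to\DD$. Taking for $f$ small multiples
of the components of $J$ gives positivity. Integrating along curves gives
the comparison of distances.
\end{proof}

\section{Construction of peak functions and completeness}

In this section $\Gamma$ is one-ended. Then $\partial\Gamma$ is connected,
and it is locally connected by the work of Bestvina--Mess \cite{BM},
Bowditch \cite{Bo} and Swarup \cite{Sw}.

Let $S$ be a connected and locally path connected space. A continuous
function $f\colon S\to\CC^*$ has a class
$[f]\in H(S):=\Hom(\pi_1(S),\ZZ)$, which records its winding numbers along
loops. We have $[f_1f_2]=[f_1]+[f_2]$, and $[f]=0$ if and only if $f$ has a
continuous logarithm. If $f$ varies continuously with a parameter in a
connected space, then $[f]$ does not change.

\begin{proposition}\label{winding}
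Let $\Omega$ be a $\Theta$-Anosov domain, let $I\subset\Theta$ be nonempty,
and write $z=z_I$. Then:
\begin{itemize}
\item[(1)] $[z(\gamma^{-1})]=-[z(\gamma)]$ in $H(\Omega)$ for every
$\gamma\in\Gamma_\infty$;
\item[(2)] the classes $[z(\gamma)]$, $\gamma\in\Gamma_\infty$, generate a
finitely generated subgroup of $H(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $\rho$ for $\tau_I\rho$. Fix $a\in\Gamma_\infty$, and set
$y_1=a^+$, $y_2=a^-$ and $U=\partial\Gamma\setminus\{y_1,y_2\}$. Let
$$
S=\big\{(\rho,\varphi_1,\varphi_2)\colon \rho\in\pi^{-1}(\Omega),\
0\ne\varphi_i\in\xi_\rho^*(y_i)\big\}.
$$
By (B1), this is a locally trivial $(\CC^*)^2$-bundle over
$\pi^{-1}(\Omega)$, so it is locally path connected. The projection
$S\to\Omega$ is a quotient map with connected fibers, so $S$ is connected.
If the pullback to $S$ of a continuous function $\Omega\to\CC^*$ has a
continuous logarithm, then this logarithm is constant on the fibers and
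descends to $\Omega$. Thus the classes $[z(\gamma)]$ satisfy the same
relations in $H(\Omega)$ as in $H(S)$. From now on we compute in $H(S)$.

For $y\neq y_i$, let $v_i(y)$ be the unique vector in $\xi_\rho(y)$ with
$\varphi_i(v_i(y))=1$. By (B1) and (B2) it is well defined and continuous on
$S\times(\partial\Gamma\setminus\{y_i\})$. For $y\in U$, put
$$
e(y)=[\varphi_2(v_1(y))]\in H(S).
$$
The function $e$ is locally constant, because $U$ is locally connected.
\smallskip

{\it Proof of} (1). Applying (B3) to $a$ and to $a^{-1}$, we find
$$
\varphi_2\circ\rho(a)=z(a)\varphi_2,\qquad
\varphi_1\circ\rho(a)=z(a^{-1})^{-1}\varphi_1 .
$$
Hence $v_1(ay)=z(a^{-1})\rho(a)v_1(y)$, and
\begin{equation}\label{period}
e(ay)=e(y)+[z(a)z(a^{-1})]\qquad(y\in U).
\end{equation}
This is the period formula for the cross ratio of \cite{La2}, read on
winding numbers.

Suppose that $z(a)z(a^{-1})$ has nonzero winding number along some loop
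$\sigma$ in $S$. Reversing $\sigma$ if necessary, we may assume that this
number is positive. Set $E(y)=e(y)(\sigma)\in\ZZ$. There is a compact set
$B\subset U$ whose translates $a^jB$ $(j\in\ZZ)$ cover $U$, and $E$ is
bounded on $B$. The sets $a^jB$ converge to $y_1$ as $j\to+\infty$ and to
$y_2$ as $j\to-\infty$. By \eqref{period}, therefore, $E(y)\to+\infty$ as
$y\to y_1$ and $E(y)\to-\infty$ as $y\to y_2$. The sets
$$
\{E>0\}\cup\{y_1\}\quad\text{and}\quad\{E\le0\}\cup\{y_2\}
$$
then form a partition of $\partial\Gamma$ into two nonempty open sets. This
contradicts connectedness. Since $a$ was arbitrary, (1) follows.
\smallskip

{\it Proof of} (2). By (1) and \eqref{period}, $e$ is invariant under $a$.
It takes finitely many values on $B$, and hence on $U$. Let
$H_0\subset H(S)$ be the subgroup that these values generate.

Given $h\in\Gamma$ and $y\in\partial\Gamma$, choose $i,j\in\{1,2\}$ with
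$y\ne y_i$ and $hy\ne y_j$. Define
$$
b(h,y)=[\varphi_j(\rho(h)v_i(y))]\in H(S)/H_0 .
$$
When a different choice of $i$ is possible, it changes the class by
$\pm e(y)$. When a different choice of $j$ is possible, it changes the class
by $\pm e(hy)$. So $b(h,y)$ is well defined. It is locally constant in $y$,
and hence equals a constant $b(h)$ on the connected space $\partial\Gamma$.
The identity
$$
\rho(h)v_i(y)=\varphi_j(\rho(h)v_i(y))\,v_j(hy)
$$
gives $b(h'h,y)=b(h',hy)+b(h,y)$. Thus $b\colon\Gamma\to H(S)/H_0$ is a
homomorphism.

For $\gamma\in\Gamma_\infty$, take $y=\gamma^+$ and $i=j$. Then (B3) shows
that $b(\gamma)=[z(\gamma)]$ modulo $H_0$. All the classes $[z(\gamma)]$
therefore lie in the preimage of $b(\Gamma)$ in $H(S)$. This abelian group
is finitely generated, because $\Gamma$ and $H_0$ are, and so are all its
subgroups.
\end{proof}

\begin{remark}
The classes $[z(\gamma)]$ need not vanish. Let $\rho_0$ be a Fuchsian
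representation of a closed surface group in $\SL_2(\RR)$, and let $\chi$ be
a unitary character. The representations $\chi\rho_0\oplus\chi^{-2}$ in
$\SL_3(\CC)$ are Borel Anosov (cf.\ \cite{Ba}). Their leading eigenvalues
wind as $\chi$ traverses a loop.
\end{remark}

Part (1) already yields a peak function at infinity, for every $\Theta$.

\begin{proposition}\label{infinity}
Every $\Theta$-Anosov domain $\Omega$ carries a holomorphic function $L$
such that $\re L>0$, and $\re L\to+\infty$ as $\|x\|\to\infty$.
Consequently, every $c_\Omega$-bounded subset of $\Omega$ is relatively
compact in $X$.
\end{proposition}

\begin{proof}
Take $F$ and $\kappa$ from Proposition \ref{decay}. By Proposition
\ref{winding}(1), the product
$\prod_{\gamma\in F}z_\Theta(\gamma)z_\Theta(\gamma^{-1})$ has a holomorphic
logarithm $L$ on $\Omega$. All the factors have modulus greater than one,
so $\re L\ge-\kappa^{-1}\log|Q|>0$. The first assertion now follows from
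\eqref{Q}. The function $(L-1)/(L+1)$ maps $\Omega$ into $\DD$ and tends to
$1$ as $\|x\|\to\infty$, which gives the second.
\end{proof}

At finite boundary points we construct approximate peak functions. This is
the only step that requires $\Theta=\Delta$.

\begin{theorem}\label{peak}
Let $\Omega$ be a Borel Anosov domain, let $p_0\in\Omega$, and let
$p\in\partial\Omega$. For every $\varepsilon>0$ there are a holomorphic
function $f\colon\Omega\to\DD$ and a neighborhood $W$ of $p$ in $X$ such
that
$$
|f(p_0)|\le e^{-k g_\Delta(p_0)}\qquad\text{and}\qquad
|f|>e^{-\varepsilon}\ \text{ on }W\cap\Omega .
$$
\end{theorem}

\begin{proof}
Write $\alpha=\sum_{\alpha'\in\Delta}C_{\alpha\alpha'}\omega_{\alpha'}$,
where the $C_{\alpha\alpha'}$ are the Cartan integers. For
$\alpha\in\Delta$ and $\gamma\in\Gamma_\infty$, set
$$
m_{\alpha,\gamma}=\prod_{\alpha'\in\Delta}
z_{\{\alpha'\}}(\gamma)^{-C_{\alpha\alpha'}},\qquad
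h_{\alpha,\gamma}=k\,\alpha(\lambda(\rho(\gamma))).
$$
The function $m_{\alpha,\gamma}$ is holomorphic and zero-free on $\Omega$,
and $h_{\alpha,\gamma}$ is continuous on all of $X$. By \eqref{gap},
$$
-\log|m_{\alpha,\gamma}|=h_{\alpha,\gamma}>0\quad\text{on }\Omega .
$$

Let $\Lambda\subset H(\Omega)$ be the subgroup generated by all the classes
$[m_{\alpha,\gamma}]$. It is torsion-free, and by Proposition
\ref{winding}(2) it is finitely generated. We identify it with
$\ZZ^\nu\subset\RR^\nu$, where $\nu\ge0$, and give $\RR^\nu$ the maximum
norm. Proposition \ref{winding}(1) gives
$[m_{\alpha,\gamma^{-1}}]=-[m_{\alpha,\gamma}]$. We can therefore choose
$m_1,\dots,m_r$ among the $m_{\alpha,\gamma}$ whose classes generate
$\Lambda$ and form a set invariant under negation. Let $h_1,\dots,h_r$ be
the corresponding functions $h_{\alpha,\gamma}$.

Each standard basis vector of $\RR^\nu$, and its negative, is a nonnegative
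combination of the $[m_i]$. So there is a constant $C_0$ such that every
$\eta\in\RR^\nu$ can be written as
\begin{equation}\label{positive}
\eta=\sum_{i=1}^r t_i[m_i],\qquad t_i\ge0,\qquad
\sum_{i=1}^r t_i\le C_0\|\eta\| .
\end{equation}

Put $A=1+\max_i h_i(p)$, and choose a positive integer $M$ with
$(1+C_0A)/M<\varepsilon$. By \eqref{bdry} there are $\alpha$ and $\gamma$
with $h_{\alpha,\gamma}(p)<M^{-\nu-1}|\gamma|$. Let $W$ be a neighborhood of
$p$ on which
$$
h_{\alpha,\gamma}<M^{-\nu-1}|\gamma|\qquad\text{and}\qquad
h_i<A\quad(1\le i\le r).
$$
Apply Dirichlet's approximation theorem to the vector
$[m_{\alpha,\gamma}]/|\gamma|\in\RR^\nu$. It gives an integer $q$ with
$1\le q\le M^\nu$ and an element $\ell\in\Lambda$ such that
$$
\|\ell-t[m_{\alpha,\gamma}]\|\le\frac1M,\qquad\text{where }
t=\frac q{|\gamma|}.
$$
Use \eqref{positive} to write
$\ell-t[m_{\alpha,\gamma}]=\sum t_i[m_i]$ with $t_i\ge0$ and
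$\sum t_i\le C_0/M$. On the universal cover of $\Omega$, define
$$
f=\exp\Big(t\log m_{\alpha,\gamma}+\sum_{i=1}^r t_i\log m_i\Big).
$$
Continuation along a loop $\sigma$ multiplies $f$ by
$\exp(2\pi\sqrt{-1}\,\ell(\sigma))=1$. Thus $f$ is a single-valued
holomorphic function on $\Omega$, and
$$
-\log|f|=t\,h_{\alpha,\gamma}+\sum_{i=1}^r t_ih_i>0 .
$$
At $p_0$ this quantity is at least
$q\,h_{\alpha,\gamma}(p_0)/|\gamma|\ge k\,g_\Delta(p_0)$. On $W\cap\Omega$
it is at most $qM^{-\nu-1}+C_0A/M\le(1+C_0A)/M<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{embed}, $c_\Omega$ is a distance. Let $(p_j)$ be a
sequence in a closed $c_\Omega$-ball centered at $p_0$. By Proposition
\ref{infinity}, after passing to a subsequence we may assume that $p_j$
converges to a point $p\in X$. If $p\in\partial\Omega$, Theorem \ref{peak}
gives
$$
\liminf_{j\to\infty}c_\Omega(p_0,p_j)\ge
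d_\DD(0,e^{-\varepsilon})-d_\DD\big(0,e^{-kg_\Delta(p_0)}\big)
$$
for every $\varepsilon>0$. The right side tends to $+\infty$ as
$\varepsilon\to0$, which is a contradiction. Hence $p\in\Omega$. Since
$c_\Omega$ is continuous, $p$ lies in the ball and $c_\Omega(p_j,p)\to0$.
This proves (1). Part (2) follows from (1) and Proposition \ref{HL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
The restricted metric is positive and real-analytic, and by Proposition
\ref{HL} its length distance on $Z$ is at least $c_\Omega$. By Proposition
\ref{infinity}, its bounded sets are relatively compact in $X$. As $Z$ is
closed in $X$, they are relatively compact in $Z$.
\end{proof}

\section{General parabolic subgroups}

If $\Theta\ne\Delta$, the second eigenvalue of $\tau_\Theta\rho(\gamma)$ may
have several competing branches, and the functions $m_{\alpha,\gamma}$ are
no longer available. The gaps still give plurisubharmonic functions, which
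we combine with Proposition \ref{infinity}. For the Bergman metric we use
the following result.

\begin{theorem}[Chen \cite{Ch}]\label{chen}
If a complex manifold admits a smooth negative strictly plurisubharmonic
function $v$ with $\{v\le-\varepsilon\}$ compact for every $\varepsilon>0$,
then its Bergman metric is complete.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
For $\gamma\in\Gamma_\infty$, consider the continuous function
$$
u_\gamma=\frac1{|\gamma|}\log
\frac{a_2(\tau_\Theta\rho(\gamma))}{a_1(\tau_\Theta\rho(\gamma))}\le0
$$
on $X$. By \eqref{gap}, $\sup_\gamma u_\gamma=-g_\Theta$. On $\Omega$, the
monic polynomial
$$
P_\gamma(T)=\frac{\det\big(T-z_\Theta(\gamma)^{-1}
\tau_\Theta\rho(\gamma)\big)}{T-1}
$$
has holomorphic coefficients, and $|\gamma|u_\gamma$ is the logarithm of the
spectral radius of its companion matrix. Hence $u_\gamma$ is
plurisubharmonic on $\Omega$.
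\medskip

{\bf Claim.} {\it For each compact set $B\subset\Omega$ there is
$\delta>0$ such that $u_\gamma\le-\delta$ on $B$ for all
$\gamma\in\Gamma_\infty$.}
\medskip

Otherwise there are $p_j\in B$ and $\gamma_j\in\Gamma_\infty$ with
$u_{\gamma_j}(p_j)\to0$. Pull these functions back to a resolution of
singularities of $\Omega$. After passing to a subsequence, lifts of the
$p_j$ converge to the center of a coordinate ball. The functions
$u_{\gamma_j}$ are negative, so the sub-mean value inequality at these lifts
shows that $u_{\gamma_j}\to0$ in $L^1$ on a smaller ball. A subsequence then
tends to $0$ almost everywhere on that ball. This is impossible, because
$\sup_\gamma u_\gamma=-g_\Theta<0$ at each point of $\Omega$. The claim is
proved.
\smallskip

With $L$ as in Proposition \ref{infinity}, let $u_\infty=-\re\frac1{1+L}$.
This is a negative pluriharmonic function on $\Omega$ that tends to $0$ as
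$\|x\|\to\infty$. For $j\ge1$, the closure $B_j$ in $X$ of
$\{u_\infty\le-1/j\}$ is therefore compact. By \eqref{bdry}, the compact set
$B_j\cap\partial\Omega$ is covered by finitely many of the open sets
$\{u_\gamma>-1/j\}$. Let $v_j$ be the maximum of $u_\infty$ and these
finitely many $u_\gamma$.

Each $v_j$ is continuous, negative and plurisubharmonic on $\Omega$, and
$\{v_j\le-1/j\}$ is a compact subset of $\Omega$. By the Claim, on any
compact subset of $\Omega$ the $v_j$ are bounded above by a negative
constant independent of $j$. Thus $\sqrt j\,v_j\to-\infty$ locally
uniformly, and
$$
v=\max\Big\{-1,\ \sup_{j\ge1}\Big(\sqrt j\,v_j-\frac1j\Big)\Big\}
$$
is locally a maximum of finitely many functions. So $v$ is continuous,
negative and plurisubharmonic. Outside the compact set $\{v_j\le-1/j\}$ we
have $v>-j^{-1/2}-j^{-1}$. Hence $v\to0$ along every sequence leaving the
compact subsets of $\Omega$.

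It remains to make $v$ strictly plurisubharmonic. By Proposition
\ref{embed}, for small $\theta>0$ the function $\psi=\theta\|J\|^2-1$ is
strictly plurisubharmonic and takes values in $[-1,-\frac12]$. The series
$$
\tilde v=\sum_{j=1}^\infty2^{-j}\max\{\psi,jv\}
$$
converges uniformly to a negative continuous plurisubharmonic function. Like
$v$, it tends to $0$ along every sequence leaving the compact subsets of
$\Omega$. Near any given point, $\max\{\psi,jv\}=\psi$ for all large $j$, so
$\tilde v$ is strictly plurisubharmonic. Thus $\Omega$ is hyperconvex.

Positivity of the Bergman metric was proved in Proposition \ref{HL}. If
$\Omega$ is smooth, Richberg's theorem \cite{Ri} gives a smooth strictly
plurisubharmonic function that differs from $\tilde v$ by less than
$|\tilde v|/2$. Theorem \ref{chen} then gives completeness.
\end{proof}

\begin{remark}\label{free}
Let $\Gamma$ be the free group on two generators $\gamma_1,\gamma_2$. Set
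$\rho_t(\gamma_1)=\operatorname{diag}(t^{-1},t)$. Let
$\rho_t(\gamma_2)\in\SL_2(\CC)$ be a fixed element mapping the exterior of
one disc onto the interior of another, where the two closed discs are
disjoint and lie in $\{\frac12<|\zeta|<2\}$. For $0<|t|<\frac12$ this is a
Schottky representation. Composing with a principal homomorphism
$\SL_2(\CC)\to G$, we obtain a holomorphic map from a punctured disc into a
$\Theta$-Anosov domain $\Omega$, for any $G$ and $\Theta$. It tends to
infinity in $X$ as $t\to0$.

Bounded holomorphic functions extend across the puncture, so
$([\rho_{1/j}])_{j\ge3}$ is a $c_\Omega$-Cauchy sequence without a limit. A
negative plurisubharmonic exhaustion of $\Omega$ would pull back to a
subharmonic function with a maximum at the puncture, which is impossible.
So $\Omega$ is neither Carath\'eodory complete nor hyperconvex.
\end{remark}

\begin{remark}
For one-ended $\Gamma$ and $\Theta\ne\Delta$, we do not know whether
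$\Theta$-Anosov domains are Carath\'eodory complete. By Proposition
\ref{infinity}, the question concerns only their finite boundary points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGK} T. Ahn, H. Gaussier and K.-T. Kim, {\it Bergman and
Caratheodory metrics of the Kohn--Nirenberg domains}, arXiv preprint, June
2014.

\bibitem{Ba} T. Barbot, {\it Three-dimensional Anosov flag manifolds},
Geom. Topol. 14 (2010), 153--191.

\bibitem{Be} L. Bers, {\it Simultaneous uniformization}, Bull. Amer. Math.
Soc. 66 (1960), 94--97.

\bibitem{BM} M. Bestvina and G. Mess, {\it The boundary of negatively curved
groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{Bo} B. H. Bowditch, {\it Connectedness properties of limit sets},
Trans. Amer. Math. Soc. 351 (1999), 3673--3686.

\bibitem{Ch} B.-Y. Chen, {\it Bergman completeness of hyperconvex
manifolds}, Nagoya Math. J. 175 (2004), 165--170.

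\bibitem{Ea} C. J. Earle, {\it On the Carath\'eodory metric in Teichm\"uller
spaces}, in: Discontinuous groups and Riemann surfaces, Ann. of Math.
Studies 79, Princeton, 1974, 99--103.

\bibitem{FPV} J. Farre, B. Pozzetti and G. Viaggi, {\it Geometry of
hyperconvex representations of surface groups}, arXiv:2407.20071.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard,
{\it Anosov representations and proper actions}, Geom. Topol. 21 (2017),
485--584.

\bibitem{GW} O. Guichard and A. Wienhard, {\it Anosov representations:
domains of discontinuity and applications}, Invent. Math. 190 (2012),
357--438.

\bibitem{Ha1} K. T. Hahn, {\it On completeness of the Bergman metric and its
subordinate metrics, II}, Pacific J. Math. 68 (1977), 437--446.

\bibitem{Ha2} K. T. Hahn, {\it Inequality between the Bergman metric and
Carath\'eodory differential metric}, Proc. Amer. Math. Soc. 68 (1978),
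193--194.

\bibitem{Hi} N. Hitchin, {\it Lie groups and Teichm\"uller space}, Topology
31 (1992), 449--473.

\bibitem{KP} F. Kassel and R. Potrie, {\it Eigenvalue gaps for hyperbolic
groups and semigroups}, J. Mod. Dyn. 18 (2022), 161--208.

\bibitem{Kr} S. L. Krushkal, {\it Strengthening pseudoconvexity of
finite-dimensional Teichm\"uller spaces}, Math. Ann. 290 (1991), 681--687.

\bibitem{La1} F. Labourie, {\it Anosov flows, surface groups and curves in
projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem{La2} F. Labourie, {\it Cross ratios, surface groups,
$\PSL(n,\RR)$ and diffeomorphisms of the circle}, Publ. Math. IH\'ES 106
(2007), 139--213.

\bibitem{Lu} Q.-K. Lu (K. H. Look), {\it Schwarz lemma and analytic
invariants}, Sci. Sinica 7 (1958), 453--504.

\bibitem{MB} F. Martin-Baillon, {\it Lyapunov exponents and stability
properties of higher rank representations}, arXiv:2011.00902.

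\bibitem{Ne} A. Neeman, {\it The topology of quotient varieties}, Ann. of
Math. 122 (1985), 419--459.

\bibitem{Pf} P. Pflug, {\it About the Carath\'eodory completeness of all
Reinhardt domains}, in: Functional analysis, holomorphy and approximation
theory II, North-Holland, 1984, 331--337.

\bibitem{Pr} C. Procesi, {\it The invariant theory of $n\times n$ matrices},
Adv. Math. 19 (1976), 306--381.

\bibitem{Ri} R. Richberg, {\it Stetige streng pseudokonvexe Funktionen},
Math. Ann. 175 (1968), 257--286.

\bibitem{Sw} G. A. Swarup, {\it On the cut point conjecture}, Electron. Res.
Announc. Amer. Math. Soc. 2 (1996), 98--100.

\bibitem{Vi} E. B. Vinberg, {\it On invariants of a set of matrices}, J. Lie
Theory 6 (1996), 249--269.

\bibitem{Wi} A. Wienhard, {\it An invitation to higher Teichm\"uller
theory}, Proc. Int. Congress of Mathematicians (Rio de Janeiro, 2018),
Vol. II, 1013--1039.

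\end{thebibliography}

\end{document}
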